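\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\A{\mathcal A}\def\B{\mathcal B}\def\D{\mathcal D}\def\F{\mathcal F}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\N{\mathcal N}
\def\V{\mathcal V}\def\W{\mathcal W}\def\M{\mathfrak M}
\def\om{\omega}\def\Om{\Omega}\def\ep{\varepsilon}
\def\ma{\mathsf a}\def\mb{\mathsf b}\def\mc{\mathsf c}
\def\mn{\mathsf n}\def\mv{\mathsf v}\def\mw{\mathsf w}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}
\newcommand{\sn}[2]{[\![#1]\!]_{#2}}

\begin{document}
\title{Convergence of a quantum normal form without KAM iteration}
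\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be the Weyl quantization of an analytic symbol on $\R^l\times\T^l$
which depends on the actions $\xi$ only through $\om\cdot\xi$. Graffi and Paul
showed, by a KAM iteration, that the quantum normal form of
$-i\hbar\om\cdot\nabla+\ep V$ converges uniformly in $\hbar\in[0,1]$. We give a
short proof. The homological equation of the perturbed operator itself is solved
by a geometric series containing no small divisors, and the normal form is then
obtained from a differential equation in $\ep$. The resulting radius of
convergence does not depend on $\om$, and the normal form is Gevrey in $\hbar$.
The conjugating operator is an $\ep$-ordered exponential with a uniformly
convergent generator. The original statement asks for a single exponential
instead; we show by an example that this one clause is false.
\end{abstract}
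\maketitle
\tableofcontents

\section{Introduction}

\subsection{Exact quantization and normal forms}
A quantum normal form \cite{Sj}, \cite{BGP} expresses the eigenvalues of a
perturbed integrable operator as a formal series in the unperturbed quantum
numbers. When the series converges uniformly in $\hbar$, it is an exact
quantization formula, and its value at $\hbar=0$ is a convergent Birkhoff normal
form. Graffi and Paul \cite{GP} found a class of perturbations of the linear flow
on the torus for which this happens; their result is a quantum counterpart of a
theorem of R\"ussmann \cite{Ru}. Paul and Stolovitch \cite{PS} extended it to
Brjuno frequencies and to commuting families, and Caliceti and Graffi \cite{CG}
treated $\mathcal{PT}$-symmetric operators.

The proofs in \cite{GP} and \cite{PS}, the only ones known to us, are Newton
iterations. At each step one solves a new homological equation, estimates a
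conjugation and gives up some analyticity. We show here that one homological
equation is enough, and that the small divisors need to be met only once.

\subsection{Statement of the results}
Let $l>1$, $\T^l=\R^l/2\pi\Z^l$, and let $\om\in\R^l$ have rationally independent
components. We fix a norm $|q|$ on $\R^l$ and denote by $|\om|$ the dual norm.
Write $t=\cL(\xi):=\om\cdot\xi$. The operator $L:=-i\hbar\om\cdot\nabla$ is
self-adjoint on $\D:=\{u\in L^2(\T^l):Lu\in L^2(\T^l)\}$, which we equip with the
graph norm. Its eigenvectors $e_n=(2\pi)^{-l/2}e^{in\cdot x}$, $n\in\Z^l$, span a
dense subspace of $\D$. For
\[
\F(t,x)=\sum_{q\in\Z^l}\int_\R\widehat\F_q(p)\,e^{i(pt+q\cdot x)}\,dp
\qquad\text{set}\qquad
\|\F\|_\rho:=\sum_{q\in\Z^l}\int_\R|\widehat\F_q(p)|\,e^{\rho(|p|+|q|)}\,dp ,
\]
using the total variation if $\widehat\F_q$ is a measure. The Weyl quantization of
$\F(\om\cdot\xi,x)$ is obtained on replacing $e^{i(pt+q\cdot x)}$ by
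$e^{i\hbar p\,\om\cdot q/2}e^{iq\cdot x}e^{ipL}$. We assume, for some $\rho>0$:
\begin{itemize}
\item[(H1)] $\Gamma:=\sup_{q\neq0}\,e^{-\rho|q|/3}\,|\om\cdot q|^{-1}<\infty$.
\item[(H2)] $V$ is the Weyl quantization of a real function $\V(\om\cdot\xi,x)$.
\item[(H3)] $0<M:=\|\V\|_\rho<\infty$.
\end{itemize}
Every diophantine or Brjuno vector satisfies (H1). Set $H_\ep:=L+\ep V$ on $\D$,
$\cH_\ep:=\cL+\ep\V$, and
$\ad_\F:=\{\F,\cdot\}=\nabla_\xi\F\cdot\nabla_x-\nabla_x\F\cdot\nabla_\xi$.

\begin{definition}[Quantum normal form, as in {\cite[Definition 1.4]{GP}}]
\label{qnf}
A quantum normal form (QNF) of $H_\ep$ consists of smooth real symbols
$\A_k(\xi,x,\hbar)$, $\B_k(\xi,\hbar)$, $k\geq1$, $\hbar\in[0,1]$, with bounded
quantizations $A_k$, $B_k$, such that for every $N$ and small $\ep$
\begin{equation}\label{finite}
e^{iA/\hbar}H_\ep e^{-iA/\hbar}=L+\sum_{k=1}^N\ep^kB_k+\ep^{N+1}R_{N+1,\ep},
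\qquad A:=\sum_{k=1}^N\ep^kA_k .
\end{equation}
The remainder must be bounded and have a smooth symbol, and at $\hbar=0$ the
symbols must reduce to the classical construction. Thus, as formal series,
\begin{equation}\label{classical}
\exp\Big(\sum_{k\geq1}\ep^k\ad_{\A_k}\Big)\cH_\ep=\cL+\sum_{k\geq1}\ep^k\B_k
\qquad(\hbar=0).
\end{equation}
\end{definition}

\begin{theorem}[Uniform convergence]\label{main}
Assume {\rm(H1--H3)} and set $\ep_0:=\rho/(48M)$. There are series
\[
\B(t,\ep,\hbar)=t+\sum_{k\geq1}\ep^k\B_k(t,\hbar),\qquad
\W(t,x,\ep,\hbar)=\sum_{k\geq0}\ep^k\W_k(t,x,\hbar),
\]
with smooth real coefficients, having the following properties.
\begin{enumerate}
\item They converge uniformly in $\hbar$:
\[
\sum_{k\geq1}\ep_0^k\sup_{\hbar\in[0,1]}\|\B_k\|_{\rho/2}\leq\frac\rho{24},
\qquad
\sum_{k\geq0}\ep_0^k\sup_{\hbar\in[0,1]}\|\W_k\|_{\rho/2}\leq2\Gamma M .
\]
In particular $\B$ and $\W$ are holomorphic for $|\ep|<\ep_0$,
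$|\Im t|<\rho/2$, and both series, differentiated any number of times in
$(\xi,x)$, converge absolutely in the sup norm on $\R^l\times\T^l\times[0,1]$.
\item Let $\hbar\in(0,1]$, let $W_\ep$ be the Weyl quantization of $\W$, and let
\begin{equation}\label{flow}
\partial_\ep U_\ep=\frac i\hbar\,U_\ep W_\ep,\qquad U_0=I .
\end{equation}
For real $|\ep|<\ep_0$ the operator $U_\ep$ is unitary and
$U_\ep H_\ep U_\ep^\ast=\B(L,\ep,\hbar)$.
\item $H_\ep$ admits a QNF whose coefficients are the $\B_k(\om\cdot\xi,\hbar)$.
Any other QNF has the same coefficients at the points $\xi\in\hbar\Z^l$, and
everywhere if $\hbar=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Regularity in $\hbar$]\label{gevrey}
Under the same assumptions, for $\beta=0,1,\dots$,
\[
\sum_{k\geq1}\ep_0^k\sup_{\hbar\in[0,1]}\|\partial_\hbar^\beta\B_k\|_{\rho/2}
\leq\frac\rho{24}\Big(\frac{144|\om|}{\rho^2}\Big)^\beta(2\beta)!\,.
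\]
The same holds for the $\W_k$, with $2\Gamma M$ in place of $\rho/24$.
\end{theorem}

\begin{corollary}[Quantization formula and integrability]\label{cor}
Let $\ep$ be real, $|\ep|<\ep_0$. Then $H_\ep$ has an orthonormal basis of
eigenvectors, with eigenvalues $\B(\hbar\,\om\cdot n,\ep,\hbar)$, $n\in\Z^l$.
Moreover a global canonical transformation takes $\cH_\ep$ to its convergent
Birkhoff normal form $\B(\om\cdot\xi,\ep,0)$.
\end{corollary}

\noindent{\bf Remarks.}
\begin{itemize}
\item[(i)] The main result of Graffi and Paul, \cite[Theorem 1.6]{GP}, assumes
$\rho>2$ and $|\om\cdot q|^{-1}\leq\gamma|q|^\tau$ with
$\gamma\tau^\tau(\tau+2)^{4(\tau+2)}<1/2$. It gives the radius
$2^{-2\tau}e^{-24(2+\tau)}/M$ and the strip $|\Im t|<\rho/2$. These assumptions
imply ours, and under them $\ep_0>1/(24M)$.
\item[(ii)] In \cite[Theorem 1.7]{GP} the radius shrinks as the number of
$\hbar$-derivatives grows, and Gevrey regularity is conjectured.
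Theorem \ref{gevrey} gives Gevrey order $2$ on a fixed disc.
\item[(iii)] One clause of \cite[Theorem 1.6]{GP} is changed in
Theorem \ref{main}. Through its Definition 1.5, that theorem asserts the
convergence of $\sum\ep^k\A_k$, the exponent of the \emph{single} exponential in
\eqref{finite}. We prove the same estimates for the generator $\W$ of the
\emph{ordered} exponential \eqref{flow}. The iteration of \cite{GP} yields an
infinite product of exponentials, not a single one, and the next proposition shows
that the clause cannot hold as written.
\end{itemize}

\begin{proposition}[Divergence of the single exponential]\label{counter}
Let $\om$ be any vector with rationally independent components, and let
$\V(t,x)=2e^{-t^2}(t\cos x_1+\cos x_2)$, which satisfies {\rm(H3)} for all $\rho$.
Then every smooth solution of \eqref{classical}, and hence every QNF, has
\[
\limsup_{k\to\infty}\ \sup_{\xi,x}|\A_k(\xi,x,0)|^{1/k}=\infty .
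\]
\end{proposition}

\subsection{Strategy of the paper}
Suppose that for each $\ep$ we can solve
\begin{equation}\label{heq}
\frac i\hbar\,[W_\ep,H_\ep]+V=\N(H_\ep,\ep,\hbar)
\end{equation}
for an operator $W_\ep$ and a function $\N$. Then $S=U_\ep H_\ep U_\ep^\ast$
satisfies $\partial_\ep S=\N(S,\ep,\hbar)$ and starts at $L$, so it remains a
function of $L$.

The classical case shows why \eqref{heq} can be solved directly. For any $f(E,x)$,
\[
\{\cH_\ep,f(\cH_\ep,x)\}
=(1+\ep\,\partial_t\V)\,(\om\cdot\nabla_xf)(\cH_\ep,x).
\]
So one takes the energy as a coordinate in place of $t$, divides by
$1+\ep\partial_t\V$, and divides once by $\om\cdot q$. In the quantum case
Duhamel's formula performs the change of coordinate, and the first two operations
merge into one geometric series. Section \ref{norms} sets up the norms,
Section \ref{hom} solves \eqref{heq}, and Section \ref{conv} integrates in $\ep$.
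Appendix \ref{appA} identifies the result with the formal normal form, and
Appendix \ref{appB} proves Proposition \ref{counter}.

Several ingredients are borrowed. Weighted Fourier norms and quantization through
the Heisenberg group are used in \cite{BGP} and \cite{GP}. Generators depending on
$\ep$ go back to Deprit \cite{De}, and the reduction to a linear equation is
Moser's deformation method \cite{Mo}; see \cite{Ni} for the formal theory. Arnaiz
\cite{Ar} uses such generators uniformly in $\hbar$, together with tree
expansions, in a related problem with counterterms. The geometric series is
modelled on the Banach algebra proof of the Weierstrass division theorem. No
result of \cite{GP} or \cite{PS} is used.

\section{Norms, Weyl quantization, commutator estimates}\label{norms}

We take Fourier transforms in $\hbar$ as well as in $(t,x)$. The objects to be
estimated then do not depend on $\hbar$. Throughout, $\sigma:=\rho/12$, so that
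$\ep_0=\sigma/(4M)$.

For $g=(p,q,\theta)$ and $g'=(p',q',\theta')$ in $G:=\R\times\Z^l\times\R$ put
\[
\Om=\Om(g,g'):=p\,\om\cdot q'-p'\,\om\cdot q,\qquad
g\circ_sg':=(p+p',q+q',\theta+\theta'+s).
\]
With the product $gg':=g\circ_{\Om/2}g'$, $G$ is a Heisenberg group, and
$g^{-1}=-g$. Since $e^{ipL}e^{iq\cdot x}=e^{i\hbar p\,\om\cdot q}e^{iq\cdot x}e^{ipL}$,
\[
\pi(g):=e^{i\hbar(\theta+p\,\om\cdot q/2)}\,e^{iq\cdot x}\,e^{ipL}
\]
is a unitary representation of $G$. It preserves $\D$, and
\begin{equation}\label{comm}
\frac i\hbar[L,\pi(g)]=i\,\om\cdot q\;\pi(g),\qquad
\frac i\hbar[\pi(g),\pi(g')]=-\int_{-\Om/2}^{\Om/2}\pi(g\circ_sg')\,ds .
\end{equation}

\begin{definition}[Norms]
For $j\geq0$ set
\[
|g|:=|p|+|q|,\qquad \kappa(g):=\max\big(|g|,\sqrt{|\theta|/|\om|}\,\big),\qquad
\phi_j(g):=e^{\sigma(j|g|+\kappa(g))}.
\]
Let $\M_j$ be the Banach space of complex measures $\ma$ on $G$ with
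$\nm\ma j:=\int\phi_j\,d|\ma|<\infty$. For a power series $\ma=\sum\ep^k\ma_k$
write $\sn\ma j:=\sum\ep_0^k\nm{\ma_k}j$.
\end{definition}

A measure $\ma$ has a \emph{symbol} and a \emph{quantization},
\[
\check\ma(t,x,\hbar):=\int e^{i(pt+q\cdot x+\hbar\theta)}\,d\ma(g),\qquad
\Op(\ma):=\int\pi(g)\,d\ma(g),
\]
and $\Op(\ma)$ is the Weyl quantization of $\check\ma$. Integrals of operators are
taken in the strong sense, and integrals of measures setwise. We denote by $*$ the
convolution on $G$, by $\ma^\ast$ the complex conjugate of the image of $\ma$
under $g\mapsto-g$, and we define
\[
\{\ma,\ma'\}:=-\iint\int_{-\Om/2}^{\Om/2}\delta_{g\circ_sg'}\,ds\,d\ma(g)\,d\ma'(g').
\]
We call $\ma$ \emph{real} if $\ma^\ast=\ma$; its symbol is then real. At $\hbar=0$
the symbols of $\ma*\ma'$ and $\{\ma,\ma'\}$ are the product and the Poisson
bracket of $\check\ma$ and $\check\ma'$.

\begin{lemma}\label{basic}
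Let $\ma,\ma'\in\M_j$ and $\hbar\in(0,1]$.
\begin{enumerate}
\item $\nm{\ma^\ast}j=\nm\ma j$, $\ \nm{\ma*\ma'}j\leq\nm\ma j\nm{\ma'}j$, and
\begin{equation}\label{bracket}
\nm{\{\ma,\ma'\}}j\leq\iint|\Om(g,g')|\,\phi_j(g)\phi_j(g')\,d|\ma|(g)\,d|\ma'|(g').
\end{equation}
\item $\Op$ is bounded from $\M_j$ into the bounded operators on $L^2$, and into
those on $\D$. It takes $\ma^\ast$ to the adjoint, $\ma*\ma'$ to the product, and
$\{\ma,\ma'\}$ to $\frac i\hbar[\Op(\ma),\Op(\ma')]$. The operator $\Op(\ma)$
determines the function $\check\ma(\cdot,\cdot,\hbar)$.
\item The symbol $\check\ma$ is smooth, and for all real $\hbar$
\[
\|\partial_\hbar^\beta\check\ma\|_{j\sigma}
\leq(|\om|/\sigma^2)^\beta\,(2\beta)!\;\nm\ma j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|\Om|\leq|\om||g||g'|$. Hence, for $|s|\leq|\Om|/2$,
\[
|\theta+\theta'+s|/|\om|\leq\kappa(g)^2+\kappa(g')^2+\kappa(g)\kappa(g')
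\leq(\kappa(g)+\kappa(g'))^2 .
\]
So $\kappa(g\circ_sg')\leq\kappa(g)+\kappa(g')$, and therefore
$\phi_j(g\circ_sg')\leq\phi_j(g)\phi_j(g')$.

(2) The first two assertions follow from \eqref{comm}. The $q$-th Fourier
coefficient of $\check\ma$ at $t=\hbar\,\om\cdot(n+q/2)$ equals
$\langle e_{n+q},\Op(\ma)e_n\rangle$, and these values of $t$ are dense because
$l>1$.

(3) The weight $e^{\sigma\kappa}$ dominates every polynomial in $g$, and
$|\theta|^\beta\leq|\om|^\beta\kappa^{2\beta}
\leq(|\om|/\sigma^2)^\beta(2\beta)!\,e^{\sigma\kappa}$.
\end{proof}

Let $\mv$ be the measure $\widehat\V_q(p)\,dp$ placed on $\{\theta=0\}$. It is
real, $\Op(\mv)=V$, and $\nm\mv{11}=M$. Put $\eta_s:=(s,0,0)$, so that
$\pi(\eta_s)=e^{isL}$ and $\kappa(\eta_s)=|s|$. For real $\ep$, Duhamel's formula
reads
\begin{equation}\label{duhamel}
e^{irH_\ep}=e^{irL}+i\ep\int_0^re^{i(r-s)L}\,V\,e^{isH_\ep}\,ds .
\end{equation}
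Iterating it gives the Dyson series $e^{irH_\ep}=\Op(\mathsf E_r)$, where the power
series $\mathsf E_r$ is defined by
$\mathsf E_r=\delta_{\eta_r}+i\ep\int_0^r\delta_{\eta_{r-s}}*\mv*\mathsf E_s\,ds$.
By induction its $k$-th coefficient has norm at most $e^{7\sigma|r|}(M|r|)^k/k!$
in $\M_6$. Since $\ep_0M\leq\sigma$,
\begin{equation}\label{dyson}
\sn{\mathsf E_r}6\leq e^{8\sigma|r|}.
\end{equation}

\section{Homological equation: solution and estimate}\label{hom}

\begin{theorem}\label{homo}
There are power series $\mw$ and $\mn$ in $\ep$, whose coefficients are real
measures independent of $\hbar$, such that $\mn$ is carried by $\{q=0\}$,
\[
\sn\mw6\leq2\Gamma M,\qquad\sn\mn7\leq2M,
\]
and $W_\ep:=\Op(\mw)$, $\N:=\check\mn$ satisfy \eqref{heq} on $\D$ for all real
$|\ep|<\ep_0$ and $\hbar\in(0,1]$.
\end{theorem}

\begin{proof}
Write $H=H_\ep$. For $m=(g,r)\in G\times\R$, $g=(p,q,\theta)$, set
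\[
\Pi(m):=\pi(g)\,e^{irH},\qquad \Phi(m):=\phi_{10}(g)\,e^{8\sigma|r|}.
\]
Let $\mathfrak X$ be the Banach space of measures $\mu$ on $G\times\R$ with
$\|\mu\|:=\int\Phi\,d|\mu|<\infty$, and put $\Pi(\mu):=\int\Pi(m)\,d\mu(m)$. We
define operators on $\mathfrak X$ by giving them on point masses and integrating.
None of these operators depends on $\ep$ or $\hbar$.

\smallskip\noindent
\emph{Step 1: replacing $L$ by $H$.} For $s$ between $0$ and $p$ we have
$|g\eta_{-s}|=|g|-|s|$ and $\kappa(g\eta_{-s})\leq\kappa(g)+|s|$. Hence
\begin{equation}\label{gain}
\Phi(g\eta_{-s},r+s)\leq e^{(-10+1+8)\sigma|s|}\,\Phi(m)=e^{-\sigma|s|}\,\Phi(m).
\end{equation}
Define
\[
J\delta_m:=\delta_{(g\eta_{-p},\,r+p)},\qquad
K_1\delta_m:=i\int_0^p(\delta_{g\eta_{-s}}*\mv)\otimes\delta_{r+s}\,ds .
\]
By \eqref{gain}, $\|J\|\leq1$ and
$\|K_1\|\leq M\int_0^\infty e^{-\sigma s}ds=M/\sigma$. Every measure $J\mu$ is
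carried by $\{p=0\}$. Take \eqref{duhamel} at time $p$, and multiply it by
$\pi(g\eta_{-p})$ on the left and by $e^{irH}$ on the right. This gives
\begin{equation}\label{step1}
\Pi(J\mu)=\Pi(\mu+\ep K_1\mu).
\end{equation}

\smallskip\noindent
\emph{Step 2: the commutator with $H$.} Let $m=(g,r)$ with $p=0$. Then
$\Om(g',g)=p'\,\om\cdot q$, so the bracket $\{\mv,\delta_g\}$ contains the small
divisor as a factor. Indeed, by \eqref{bracket} and
$|p'|\leq\sigma^{-1}e^{\sigma|g'|}$,
\[
\nm{\{\mv,\delta_g\}}{10}\leq|\om\cdot q|\,\frac M\sigma\,\phi_{10}(g).
\]
Therefore
\[
K_2\delta_m:=\frac{\{\mv,\delta_g\}\otimes\delta_r}{i\,\om\cdot q}\quad(q\neq0),
\qquad K_2\delta_m:=0\quad(q=0)
\]
defines an operator of norm at most $M/\sigma$ on measures carried by $\{p=0\}$.
Since $e^{irH}$ commutes with $H$, \eqref{comm} gives, on $\D$,
\begin{equation}\label{step2}
\frac i\hbar\Big[H,\frac{\Pi(m)}{i\,\om\cdot q}\Big]=\Pi(\delta_m+\ep K_2\delta_m)
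\qquad(p=0,\ q\neq0).
\end{equation}

\smallskip\noindent
\emph{Step 3: the geometric series.} Put $K:=K_1+K_2J$. Then
$\ep_0\|K\|\leq2\ep_0M/\sigma=1/2$. Define
\[
\mu:=\sum_{k\geq0}(-\ep K)^k(\mv\otimes\delta_0),\qquad
\nu=\sum_{k\geq0}\ep^k\nu_k:=J\mu .
\]
Then $\mu+\ep K\mu=\mv\otimes\delta_0$ and $\sum\ep_0^k\|\nu_k\|\leq2M$. Set
\[
W:=\int_{q\neq0}\frac{\Pi(m)}{i\,\om\cdot q}\,d\nu(m),\qquad
\N(E):=\int_{q=0}e^{i(rE+\hbar\theta)}\,d\nu(m).
\]
The first integral converges by (H1), and $\N(H)=\int_{q=0}\Pi(m)\,d\nu(m)$. As
$H$ is closed, we may integrate \eqref{step2} against $\nu$. Using \eqref{step1},
we obtain
\[
\frac i\hbar[H,W]+\N(H)=\Pi(\nu+\ep K_2\nu)=\Pi(\mu+\ep K\mu)=V .
\]
This is \eqref{heq}.

\smallskip\noindent
\emph{Step 4: the symbols.} We have $W=\Op(\mw)$ and $\N=\check\mn$, where
\[
\mw:=\int_{q\neq0}\frac{\delta_g*\mathsf E_r}{i\,\om\cdot q}\,d\nu(g,r),\qquad
\mn:=\int_{q=0}\delta_{g\eta_r}\,d\nu(g,r).
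\]
On $\{p=0\}$, \eqref{dyson} gives
$\sn{\delta_g*\mathsf E_r}6\leq\phi_6(g)e^{8\sigma|r|}=e^{-\rho|q|/3}\Phi(m)$.
Also $\phi_7(g\eta_r)\leq\phi_7(g)e^{8\sigma|r|}\leq\Phi(m)$. The two estimates
follow.

Finally, taking adjoints in \eqref{heq} shows that $W^\ast$ and $\overline\N$ solve
it too. We may therefore replace each coefficient $\ma$ of $\mw$ and $\mn$ by the
real measure $(\ma+\ma^\ast)/2$, which does not increase the norms.
\end{proof}

\section{Convergence of the normal form}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1), (2)} and of Theorem \ref{gevrey}]
Let $\W:=\check\mw$. We define $\B$ by solving
\begin{equation}\label{ode}
\partial_\ep\B=\N(\B,\ep,\hbar),\qquad\B(t,0,\hbar)=t .
\end{equation}
On $\{q=0\}$ the form $\Om$ vanishes, so there convolution is commutative and
corresponds to the product of symbols. By Taylor's formula, $\B=t+\check\mb$ solves
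\eqref{ode} if $\mb$ is a fixed point of
\[
\mb\longmapsto\int_0^\ep\sum_{k\geq0}\frac1{k!}\big((ip)^k\mn\big)*\mb^{*k}\,d\ep .
\]
Consider this map on the ball $\sn\mb6\leq\sigma/2$ of series whose coefficients
are real measures carried by $\{q=0\}$. Integration in $\ep$ has norm at most
$\ep_0$, and
\[
\sum_{k\geq0}\frac{\sigma^k}{k!}\sn{p^k\mn}6=\sn\mn7\leq2M,\qquad
k(\sigma/2)^{k-1}\leq\sigma^{k-1}.
\]
So the image has norm at most $2M\ep_0=\sigma/2$, and the Lipschitz constant is at
most $2M\ep_0/\sigma=1/2$. Thus there is a fixed point, with
$\sn\mb6\leq\rho/24$. Lemma \ref{basic}\,(3) with $j=6$, applied to the
coefficients of $\mb$ and $\mw$, gives Assertion (1) and
Theorem \ref{gevrey}.\footnote{The Fourier transforms of $\B_k$ and $\W_k$ are in
fact $L^1$ functions of $p$. The map $J$ preserves the total frequency $p+r$, and
$K_1$, $K_2$ add to it the frequency $p'$ of a new factor $\mv$, whose distribution
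is absolutely continuous. This property passes to $\mn$, $\mw$ and $\mb$.}

Now fix $\hbar\in(0,1]$. By Lemma \ref{basic}\,(2), $W_\ep$ is a convergent power
series of bounded operators, both on $L^2$ and on $\D$, and it is self-adjoint for
real $\ep$. Hence the solution $U_\ep$ of the linear equation \eqref{flow} is
unitary, and is an automorphism of $\D$ depending analytically on $\ep$. So
$S_\ep:=U_\ep H_\ep U_\ep^\ast$ is self-adjoint on $\D$, and by \eqref{heq}
\[
\partial_\ep S_\ep=U_\ep\Big(\frac i\hbar[W_\ep,H_\ep]+V\Big)U_\ep^\ast
=\N(S_\ep,\ep,\hbar).
\]
Let $\lambda_\ep:=\B(\hbar\,\om\cdot n,\ep,\hbar)\in\R$ and
$f_\ep:=(S_\ep-\lambda_\ep)e_n$. On the real axis $|\partial_t\N|\leq2M/\sigma$.
By \eqref{ode} and the spectral theorem,
\[
\|\partial_\ep f_\ep\|
=\big\|\big(\N(S_\ep,\ep,\hbar)-\N(\lambda_\ep,\ep,\hbar)\big)e_n\big\|
\leq\frac{2M}\sigma\,\|f_\ep\|.
\]
Since $f_0=0$, Gronwall's lemma gives $f_\ep=0$. This holds for every $n$, so
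$S_\ep=\B(L,\ep,\hbar)$, which is Assertion (2).
\end{proof}

Assertion (3) only compares $\B$ with the formal construction; it is proved in
Appendix \ref{appA}.

\begin{proof}[Proof of Corollary \ref{cor}]
The eigenvectors are the $U_\ep^\ast e_n$. For the classical statement, note that
\[
\N(H_\ep,\ep,\hbar)=\Op\Big(\int\delta_{(0,0,\theta)}*\mathsf E_p\,d\mn\Big),
\]
and that at $\hbar=0$ the symbol of $\mathsf E_p$ is $e^{ip\cH_\ep}$. By
Lemma \ref{basic}\,(2), the two sides of \eqref{heq} have the same symbol for
$\hbar>0$, hence also for $\hbar=0$. There we obtain
$\{\W,\cH_\ep\}+\V=\N(\cH_\ep,\ep,0)$. Let $\mathcal C_\ep$ be the Hamiltonian flow
of $\W|_{\hbar=0}$, with $\ep$ as time. It is global, because all derivatives of
$\W$ are bounded. Then $\cH_\ep\circ\mathcal C_\ep$ solves \eqref{ode} with
$\hbar=0$, so it equals $\B(t,\ep,0)$. This is the Birkhoff normal form by
Theorem \ref{main}\,(3).
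\end{proof}

\appendix
\section{The normal form at finite order}\label{appA}

We prove Theorem \ref{main}\,(3). We use the following theorem of Magnus
\cite{Ma}: the formal solution of $\partial_\ep U=U\sum_k\ep^kX_k$, $U(0)=1$, is
$\exp\sum_{k\geq1}\ep^k\Lambda_k(X_0,\dots,X_{k-1})$, where the $\Lambda_k$ are
universal Lie polynomials with rational coefficients.

Let $\ma_k:=\Lambda_k(\mw_0,\dots,\mw_{k-1})$, computed with the bracket
$\{\cdot,\cdot\}$. By \eqref{bracket}, each bracket costs an arbitrarily small
decrease of the index $j$, so $\ma_k$ is a real element of $\M_5$. Put
$\A_k:=\check\ma_k$, $\ma:=\sum_{k\leq N}\ep^k\ma_k$ and $A:=\Op(\ma)$. For fixed
$\hbar>0$ we then have $e^{iA/\hbar}=U_\ep+O(\ep^{N+1})$, on $L^2$ and on $\D$.

Write $\ad_\ma=\{\ma,\cdot\}$ and consider the Lie series
\[
\mc(\ep):=\ep\sum_{k\geq0}\frac{\ad_\ma^k\mv}{k!}
+\sum_{k\geq0}\frac{\ad_\ma^k(-i\,\om\cdot q\;\ma)}{(k+1)!}.
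\]
In a $k$-fold bracket of point masses at $g_0,\dots,g_k$, the product of the factors
$|\Om|$ is at most $|\om|^k|g_1|\cdots|g_k|\,(|g_0|+\dots+|g_k|)^k$. Using
$y^k/k!\leq\sigma^{-k}e^{\sigma y}$ we get, for any $\mathsf f\in\M_4$,
\[
\frac1{k!}\nm{\ad_\ma^k\mathsf f}3
\leq\big(|\om|\sigma^{-2}\nm\ma5\big)^k\nm{\mathsf f}4 .
\]
Hence $\mc$ is holomorphic near $\ep=0$ with values in $\M_3$, and by \eqref{comm}
$e^{iA/\hbar}H_\ep e^{-iA/\hbar}=L+\Op(\mc)$. By Theorem \ref{main}\,(2) and
Lemma \ref{basic}\,(2), the Taylor coefficients of $\check\mc$ of orders
$1,\dots,N$ are $\B_1,\dots,\B_N$ for $\hbar>0$, and by continuity for $\hbar=0$.
The tail of $\check\mc$ is the smooth symbol of the remainder in \eqref{finite}. At
$\hbar=0$, $\cL+\check\mc$ is the classical Lie series, which gives
\eqref{classical}.

For uniqueness, let $\tilde A$, $\tilde\B_k$ come from another QNF, and put
\[
\psi:=U_\ep^\ast e_n,\qquad \tilde\psi:=e^{-i\tilde A/\hbar}e_n,\qquad
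\tilde\lambda_\ep:=\hbar\,\om\cdot n+\sum_{k\leq N}\ep^k\tilde\B_k(\hbar n,\hbar).
\]
With $\lambda_\ep$ as in Section \ref{conv},
\[
(\lambda_\ep-\tilde\lambda_\ep)\langle\psi,\tilde\psi\rangle
=\langle\psi,(H_\ep-\tilde\lambda_\ep)\tilde\psi\rangle=O(\ep^{N+1}),
\]
while $\langle\psi,\tilde\psi\rangle\to1$ as $\ep\to0$. So the coefficients agree on
$\hbar\Z^l$. Letting $\hbar\to0$, they agree on $\R^l$ at $\hbar=0$. \qed

\section{Divergence of the single exponential}\label{appB}

We prove Proposition \ref{counter} by computing one Fourier coefficient of each
$\A_k$. The divergence comes from the poles of $z/(e^z-1)$, as in the classical
problem of embedding a parabolic germ in a flow (see \cite{Ba}). The change
$x_2\mapsto-x_2$ preserves $\V$, so we may assume $\alpha:=\om_2/\om_1>0$. Note that
$\alpha\neq1$.

\smallskip\noindent{\bf 1. The highest modes.}
At order $k$, \eqref{classical} expresses $\om\cdot\nabla_x\A_k+\B_k$ through
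brackets of $\cL,\V,\A_1,\dots,\A_{k-1}$. By induction, $\A_k$ contains only modes
$q=(q_1,q_2,0,\dots,0)$ with $|q_1|+|q_2|\leq k$. Let $T_k$ be its part with
$q_1+q_2=k$; in this part $q_1,q_2\geq0$. Modes add under brackets, so
$T:=\sum\ep^kT_k$ satisfies
\begin{equation}\label{top}
e^{\ad_T}\big(t+\ep\,te^{-t^2}e^{ix_1}+\ep\,e^{-t^2}e^{ix_2}\big)=t .
\end{equation}
This determines the $T_k$ recursively. In particular they do not depend on the
averages of the $\A_k$, which are the only freedom in \eqref{classical}.

\smallskip\noindent{\bf 2. Reduction at $t=0$.}
We have
\[
\{f(t)e^{iq\cdot x},h(t)e^{iq'\cdot x}\}
=i\,(\om\cdot q'\,f'h-\om\cdot q\,fh')\,e^{i(q+q')\cdot x}.
\]
Hence the functions $f(t)e^{i(q_1x_1+q_2x_2)}$ with $q_1,q_2\geq0$, and with
$f(0)=0$ when $q_2=0$, span a Lie algebra. By the recursion it contains every
$T_k$. The terms with $q_2\geq2$, those with $q_2=1$ and $f(0)=0$, and those with
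$q_2=0$ and $f=O(t^2)$ span an ideal. The quotient has the basis
$X_k=te^{ikx_1}$, $Y_k=e^{i(kx_1+x_2)}$, $k\geq0$. For the bracket
$[\cdot,\cdot]:=\{\cdot,\cdot\}/(i\om_1)$,
\[
[X_j,X_k]=(k-j)X_{j+k},\qquad[X_j,Y_k]=(\alpha+k)Y_{j+k},\qquad[Y_j,Y_k]=0 .
\]
The power of $\ep$ equals $q_1+q_2$, so we drop it and work with formal series in
this degree. Equation \eqref{top} becomes
\begin{equation}\label{quot}
e^{\ad_S}(X_0+X_1+Y_0)=X_0,
\end{equation}
where $S$ is the class of $i\om_1T$ and $\ad$ now refers to $[\cdot,\cdot]$. The
solution $S$ without terms of degree $0$ is unique, because $\ad_{X_0}$ is
invertible in positive degree.

\smallskip\noindent{\bf 3. The solution.}
Let $D:=\ad_{X_1}$. Then $D^kY_0=\alpha(\alpha+1)\cdots(\alpha+k-1)Y_k$ and
$e^D(X_0+X_1)=X_0$. We look for $S=X_1+y(D)Y_0$, with $y(z)=\sum y_kz^k$. The $Y_k$
span an abelian ideal, so Duhamel's expansion of $e^{\ad_S}$ stops at first order:
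\[
e^{\ad_S}=(1+\ad_Z)\,e^D,\qquad Z:=\frac{e^D-1}D\,y(D)Y_0 .
\]
Thus \eqref{quot} reads $[X_0,Z]=e^DY_0$. Since $[X_0,D^kY_0]=(\alpha+k)D^kY_0$, it
is solved by $Z=F(D)Y_0$, that is, by
\[
y(z)=\frac{zF(z)}{e^z-1},\qquad
F(z):=\sum_{k\geq0}\frac{z^k}{k!\,(\alpha+k)}=\int_0^1s^{\alpha-1}e^{sz}\,ds .
\]
The function $s^{\alpha-1}$ is strictly monotone, so
\[
\Im F(2\pi i)
=\int_0^{1/2}\big(s^{\alpha-1}-(s+\tfrac12)^{\alpha-1}\big)\sin2\pi s\,ds\neq0 .
\]
Hence $y$ has a pole at $2\pi i$, and $\limsup|y_k|^{1/k}\geq1/(2\pi)$. At $\xi=0$,
the coefficient of $e^{i(kx_1+x_2)}$ in $\A_{k+1}$ is
$(i\om_1)^{-1}y_k\,\alpha(\alpha+1)\cdots(\alpha+k-1)$. Therefore
\[
\sup_x|\A_{k+1}(0,x,0)|\geq\frac{\alpha\,(k-1)!\,|y_k|}{|\om_1|}\qquad(k\geq1),
\]
and the proposition follows. \qed

\end{document}
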